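\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{propo}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{mainthm}{Main Theorem}

\numberwithin{equation}{section}

\newcommand{\F}{\mathcal{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hyp}{\mathbb{H}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\Iso}{\operatorname{Iso}}
\newcommand{\hol}{\operatorname{hol}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\Homeo}{\operatorname{Homeo}}

\begin{document}

\title[Foliations with locally symmetric leaves]{Homogeneity and arithmeticity of foliations with locally symmetric leaves}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Meigniez and Nozawa \cite{MN} proved that a minimal Lie foliation of a compact manifold is virtually homogeneous if its leaves are covered by a symmetric space of noncompact type without hyperbolic plane factors. We allow such factors. A Riemannian foliation with locally symmetric leaves of noncompact type that is irreducible in the sense of Mostow is shown to be totally geodesic for a suitable metric. If it is a Lie foliation, then it is homogeneous through a smooth leafwise isometry. For minimal Lie foliations, the only obstruction to virtual homogeneity is a quotient with two-dimensional leaves, and we construct a nonhomogeneous example whose leaves are hyperbolic planes. We also extend the quasi-isometric version of the theorem to real and complex hyperbolic factors.
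\end{abstract}

\maketitle

\section{Introduction}
Let $M$ be a compact connected manifold without boundary and $\F$ a smooth foliation of $M$. Molino's theory \cite{Molino} reduces much of the study of Riemannian foliations to that of Lie foliations, which are transversely modeled on a simply connected Lie group $H$. We call these $H$-foliations. No classification of them is in sight, and so one asks which conditions on the leaves force an algebraic origin.

The algebraic examples are the \emph{homogeneous} foliations. They live on double cosets $\Gamma\backslash L/K$, where $\Gamma$ is a cocompact lattice in a Lie group $L$, and are induced by an epimorphism of $L$ whose kernel contains the compact group $K$. Throughout this work
$$X=X_1\times\dots\times X_n$$
denotes a symmetric space of noncompact type with its irreducible factors, and $X_i$ is called a \emph{plane factor} if $\dim X_i=2$. A cocompact lattice $\Gamma\subset H\times \Iso(X)$ gives a homogeneous $H$-foliation of the manifold or orbifold $\Gamma\backslash(H\times X)$, with leaves covered by $X$. An $H$-foliation is called \emph{standard} if it is diffeomorphic to one of these by a map preserving the transverse Lie structure. Ghys \cite[Appendix E]{Molino} raised the problem of deciding which Lie foliations are pullbacks of homogeneous ones.

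Zimmer \cite{Zimmer} proved that the holonomy group is arithmetic when the leaves are dense and isometric to a space $X$ with all factors of higher rank. For $X$ irreducible of higher rank and $\F$ totally geodesic with a dense leaf, Quiroga-Barranco \cite{Quiroga} showed that a finite covering of $M$ is itself standard and arithmetic, through a leafwise isometry. The strongest result known to us is the following.

\begin{theorem}[Meigniez--Nozawa \cite{MN}]\label{MN-thm}
Let $\F$ be an $H$-foliation of $M$ with dense leaves.
\begin{enumerate}
\item If $X$ has no plane factor and the leaves are isometrically covered by $X$, for a transversely continuous metric, then a finite covering of $\F$ is standard.
\item If no factor of $X$ is a real or complex hyperbolic space and the universal coverings of the leaves are quasi-isometric to $X$, then a finite covering of $\F$ is the pullback of a standard foliation.
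\end{enumerate}
\end{theorem}

They also deduce a rigidity theorem for Riemannian foliations with dense leaves. Their smooth conjugacy in (1) is obtained by approximation and need not preserve the leafwise metric. The statement fails for $X=\Hyp^2$, by an example of Hector, Matsumoto and Meigniez \cite{HMM} whose leaves are spheres minus a Cantor set.

Mostow's theorem \cite{Mostow} does not exclude all plane factors, but only those onto which the lattice projects discretely. Our first goal is to reach the same generality for foliations. Suppose that $\F$ has a smooth leafwise metric whose leaves are isometrically covered by $X$. On a smallest finite covering $M_0$ of $M$, the factors of $X$ define a splitting $T\F=T_1\oplus\dots\oplus T_n$. Let $\F^i$ be the foliation tangent to $\bigoplus_{j\neq i}T_j$. We say that $\F$ is \emph{irreducible at $X_i$} if every smooth function on $M_0$ that is constant on the leaves of $\F^i$ is constant on those of $\F$. This holds, for instance, if $\F^i$ has a dense leaf. We call $\F$ \emph{irreducible} if it is irreducible at each plane factor. The condition is empty when there are no plane factors, and it is Mostow's condition when $M$ is a single leaf.

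\begin{mainthm}\label{main1}
Let $\F$ be a Riemannian foliation of $M$ with a smooth leafwise metric whose leaves are isometrically covered by $X$. Suppose that $\F$ is irreducible. Then:
\begin{enumerate}
\item $M$ has a Riemannian metric, inducing the given leafwise and transverse metrics, for which $\widetilde M$ is a Riemannian product $B\times X$ with leaves $\{b\}\times X$. In particular, $\F$ is totally geodesic for this metric.
\item If $\F$ is an $H$-foliation, then there are a cocompact lattice $\Gamma\subset H\times\Iso(X)$ and a diffeomorphism $\Gamma\backslash(H\times X)\to M$ that preserves the foliation, the leafwise metric and the transverse Lie structure.
\end{enumerate}
\end{mainthm}

Thus the totally geodesic hypothesis of \cite{Quiroga} becomes a conclusion. No dense leaf, finite covering or assumption on the rank is needed. The next result describes what happens without irreducibility.

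\begin{mainthm}\label{main2}
Let $\F$ be an $H$-foliation of $M$ with dense leaves, isometrically covered by $X$ for a smooth leafwise metric. Replace $M$ by $M_0$.
\begin{enumerate}
\item If $\F$ is not irreducible at a plane factor $X_i$, then the leaf closures of $\F^i$ are the fibers of a submersion $M\to O_i$ onto a compact orbifold, given locally on each leaf by the projection $X\to X_i$. It maps $\F$ to an $H/N_i$-foliation with dense two-dimensional leaves, where $N_i$ is a closed connected normal subgroup of $H$.
\item If the foliations of all these $O_i$ are standard, then $\F$ is standard.
\item If $H$ is simple, the leaves are simply connected and $\dim X\geq3$, then $\F$ is standard through a leafwise isometry.
\end{enumerate}
\end{mainthm}

Hence a minimal Lie foliation with leaves of noncompact type that is not virtually standard must virtually fiber over a nonstandard foliation by hyperbolic surfaces. Our third result removes the exclusion of real and complex hyperbolic factors from Theorem~\ref{MN-thm}(2). It requires no symmetric metric on the leaves.

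\begin{mainthm}\label{main3}
Let $\F$ be an $H$-foliation of $M$, and assume one of the following:
\begin{enumerate}
\item $X$ has no plane factor, and the leaves or their universal coverings are quasi-isometric to $X$;
\item $H$ is simple, the leaves are dense and quasi-isometric to $X$, and $\dim X\geq 3$.
\end{enumerate}
Then, on a finite covering of $M$, the foliation $\F$ is the pullback of a standard foliation by a smooth transverse map to a manifold $\Lambda\backslash(H\times X)$. The preimage of each leaf is a single leaf.
\end{mainthm}

\begin{coro}\label{arith}
In the situation of Main Theorems \ref{main1}(2), \ref{main2}(2), \ref{main2}(3) or \ref{main3}, suppose that the leaves are dense and $H$ is semisimple without compact factors. Then the holonomy group is arithmetic in the sense of \cite{Zimmer}: its image in $\Ad(H)$ is commensurable with the image of an arithmetic lattice of a semisimple group under an epimorphism onto $\Ad(H)$.
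\end{coro}

In view of \cite{HMM}, one might hope that two-dimensional leaves are rigid at least when they are simply connected. This is false.

\begin{theorem}\label{example}
There is an $(\R\times\operatorname{SU}(2))$-foliation of a compact $6$-manifold, with a smooth leafwise metric, all of whose leaves are dense and isometric to $\Hyp^2$, and no finite covering of which is homogeneous.
\end{theorem}

We do not classify Lie foliations by hyperbolic surfaces. In particular, we do not know whether an example as in Theorem~\ref{example} exists with $H$ simple.

The proofs of Main Theorems \ref{main1} and \ref{main2} use neither superrigidity nor boundary maps. Moving transversely gives an infinitesimal Einstein deformation of the leaves, to which we apply a foliated version of the vanishing theorems of Calabi, Weil \cite{Weil} and Koiso \cite{Koiso}. For Main Theorem~\ref{main3} we use the quasi-action of \cite{MN}; compare \cite{BH} for approximate groups. This quasi-action is not uniform, so the theorems of Tukia \cite{Tukia} and Chow \cite{Chow} do not apply to it. We adapt their blow-up argument to a family of conformal structures indexed by $H$.

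\section{Preliminaries on transverse and leafwise structures}\label{sec-prel}
We refer to \cite{Molino} for the facts on transverse structures recalled here. A vector field is \emph{foliate} if its flow preserves $\F$, and a function is \emph{basic} if it is constant on the leaves. The foliation is \emph{transversely parallelizable} if there are foliate fields $V_1,\dots,V_s$ projecting to a frame of $TM/T\F$. A Riemannian foliation of codimension $q$ lifts to a transversely parallelizable foliation of its bundle of transverse orthonormal frames. The lifted leaves cover the original ones, and $O(q)$ acts orthogonally on the linear span of the canonical transverse parallelism.

An $H$-foliation has a development $D:\widetilde M\to H$, which is a locally trivial fibration equivariant for the holonomy representation $\hol:\pi_1(M)\to H$. Since $\pi_1(H)=\pi_2(H)=0$, the fibers of $D$ are the universal coverings of the leaves. The leaves are dense exactly when the image of $\hol$ is dense, and this property passes to connected finite coverings. Each left invariant field $\xi\in\mathfrak h$ corresponds under $D$ to a foliate field on $M$, unique modulo $T\F$. In particular, $\F$ is transversely parallelizable.

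Let $g$ be a smooth leafwise metric. The symbols $\nabla$, $\operatorname{div}$, $\Ric$ always refer to the leaves. If $\F$ is transversely parallelizable, the leafwise volume and the invariant transverse density define a smooth measure $\mu$ on $M$. A partition of unity shows that
\begin{equation}\label{stokes}
\int_M\operatorname{div}W\,d\mu=0
\end{equation}
for every smooth section $W$ of $T\F$. We can therefore integrate by parts along the leaves.

Suppose that the leaves are isometrically covered by $X$. The leafwise frames in which the curvature tensor has the same components as at a fixed frame of $X$ form a smooth principal bundle. Its structure group permutes the irreducible factors. This gives the covering $M_0$ and the smooth, leafwise parallel splitting $T\F=\bigoplus T_i$. We write $\pi_i$ for the projection onto $T_i$. The holonomy group of $X$ acts on the $T_i$ by pairwise nonisomorphic irreducible representations. Replacing $g$ by $-\Ric$ multiplies it by a constant on each $T_i$, and we will assume that
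$$\Ric=-g.$$
The flows constructed below preserve every $T_i$, so this rescaling does not affect the conclusions.

We need one analytic fact. For related results on the leafwise Laplacian see \cite{AK}.

\begin{lemma}\label{resolvent}
If $\F$ is transversely parallelizable, then $P=\nabla^*\nabla+1$ is a bijection of the space of smooth sections of $T\F$.
\end{lemma}
\begin{proof}
Let $\mathcal W^m$ be the Hilbert space of sections whose leafwise derivatives up to order $m$ lie in $L^2(\mu)$. By \eqref{stokes} and the Lax--Milgram lemma, $PW=U$ has a unique weak solution $W\in\mathcal W^1$ for every $U\in \mathcal W^0$. In a foliation chart, $W$ is a weak solution on almost every plaque. The interior elliptic estimates are uniform in the plaque. Integrating them transversely shows that $P:\mathcal W^{m+2}\to\mathcal W^m$ is an isomorphism for every $m\geq 0$.

Let $U$ be smooth. For $t\in\R^s$ let $\phi_t$ be the composition of the flows of $V_1,\dots,V_s$ at times $t_1,\dots,t_s$. It preserves $\F$, so $P_t=\phi_t^*P(\phi_t^*)^{-1}$ is a leafwise operator with coefficients smooth on $\R^s\times M$. Thus $P_t$ is a smooth family of isomorphisms $\mathcal W^{m+2}\to\mathcal W^m$, and
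$$t\mapsto\phi_t^*W=P_t^{-1}\phi_t^*U$$
is a smooth map into $\mathcal W^{m+2}$. Differentiating at $t=0$, we find that all ordered iterated Lie derivatives of $W$ along the $V_a$ lie in every $\mathcal W^m$. Since the $V_a$ and $T\F$ span $TM$, the section $W$ lies in every Sobolev space of $M$, and so it is smooth.
\end{proof}

\section{A horizontal bundle associated to $M$}\label{sec-hor}
In this section $\F$ is transversely parallelizable, its leaves are covered by $X$, and $\Ric=-g$. Connectedness of $M$ is not used.

For a foliate field $V$, the Lie derivative $k_V=\Lie_Vg$ is a symmetric form on $T\F$. Put $\delta=-\operatorname{div}$ and $\beta(k)=\delta k+\frac12d\operatorname{tr}k$. We call $V$ \emph{harmonic} if $\beta(k_V)=0$.

\begin{lemma}\label{gauge}
Every foliate field is congruent modulo $T\F$ to a unique harmonic field.
\end{lemma}
\begin{proof}
For $W$ tangent to $\F$, the Ricci identity gives $\beta(k_W)=\nabla^*\nabla W-\Ric(W)=PW$. Hence $V+W$ is harmonic if and only if $PW=-\beta(k_V)$. Apply Lemma~\ref{resolvent}.
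\end{proof}

If $f$ is basic, then $k_{fV}=fk_V$. So the harmonic fields form a module over the basic functions, and they span a complement $\mathcal H$ of $T\F$. By uniqueness, $\mathcal H$ is preserved by every diffeomorphism that preserves $\F$ and $g$, and it is compatible with finite coverings. For the rest of the section we assume that the splitting $T\F=\bigoplus T_i$ is defined on $M$.

\begin{propo}\label{bochner}
Let $V$ be harmonic and $k=k_V$. Then:
\begin{enumerate}
\item $k=\sum k_i$, where $i$ runs over the plane factors and $k_i$ is a trace-free form on $T_i$;
\item $k_i$ is parallel along $\F^i$, and along $T_i$ it is locally the real part of a holomorphic quadratic differential;
\item the flow of $V$ preserves every $T_j$.
\end{enumerate}
\end{propo}
\begin{proof}
Let $\phi_t$ be the flow of $V$. The metrics $g_t=\phi_t^*g$ satisfy $\Ric(g_t)=-g_t$. By \cite[Theorem 1.174]{Besse}, the derivative of $\Ric(g_t)$ at $t=0$ is
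$$\tfrac12\big(\nabla^*\nabla k-2k-2\mathring Rk\big)-\delta^*\beta(k),$$
where $\mathring R$ is the action of the curvature on symmetric forms, normalized by $\mathring Rg=\Ric$. This derivative equals $-k$, so
\begin{equation}\label{einstein}
\nabla^*\nabla k=2\mathring Rk.
\end{equation}
Put $(d^\nabla k)_{abc}=\nabla_ak_{bc}-\nabla_bk_{ac}$. We integrate by parts, using \eqref{stokes} and the Ricci identity $\sum_a[\nabla_a,\nabla_b]k_{ac}=(-k-\mathring Rk)_{bc}$. With norms and products taken in $L^2(\mu)$, this gives
$$\tfrac12\|d^\nabla k\|^2+\|\delta k\|^2=\|\nabla k\|^2-\|k\|^2-\langle\mathring Rk,k\rangle=\langle\mathring Rk,k\rangle-\|k\|^2,$$
where the last equality follows from \eqref{einstein}. At a given point, choose an orthonormal eigenbasis $(e_a)$ of $k$ with eigenvalues $\lambda_a$, and let $K_{ab}\leq 0$ be the sectional curvatures. Since $\sum_{b\neq a}K_{ab}=-1$, the integrand on the right is
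$$\sum_{a\neq b}K_{ab}(\lambda_a\lambda_b+\lambda_a^2)=\tfrac12\sum_{a\neq b}K_{ab}(\lambda_a+\lambda_b)^2\leq0.$$
It follows that
\begin{equation}\label{equality}
d^\nabla k=0,\qquad\delta k=0,\qquad K_{ab}(\lambda_a+\lambda_b)=0\quad(a\neq b).
\end{equation}

Identify the tangent space of the leaf with $\mathfrak p$, where $\mathfrak k\oplus\mathfrak p$ is a Cartan decomposition for $X$, and let $\mathfrak p_\lambda$ be the eigenspaces of $k$. As $K_{ab}=0$ means $[e_a,e_b]=0$, we have $[\mathfrak p_\lambda,\mathfrak p_\nu]=0$ unless $\lambda+\nu=0$. Fix $\lambda>0$ and put $\mathfrak q=\mathfrak p_\lambda\oplus\mathfrak p_{-\lambda}$. Then $[\mathfrak q,\mathfrak q^\perp]=0$. By the Jacobi identity, $[\mathfrak q^\perp,\mathfrak q^\perp]$ annihilates $\mathfrak q$ and $[\mathfrak q,\mathfrak q]$ annihilates $\mathfrak q^\perp$. Hence $\mathfrak k=[\mathfrak p,\mathfrak p]$ preserves $\mathfrak q$, and $\mathfrak q$ is tangent to a product $X'$ of factors of $X$.

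Both $\mathfrak p_\lambda$ and $\mathfrak p_{-\lambda}$ are abelian, so $\dim X'\leq2\operatorname{rank}X'$. On the other hand, $\dim X'$ is the rank plus the sum of the multiplicities of the positive roots. So all positive roots are simple and of multiplicity one. That is, $X'$ is a product of planes, and $\mathfrak p_{\pm\lambda}$ are maximal abelian in $\mathfrak q$. Each of them is then a sum of lines, one in each plane. This proves (1).

If $A,B\in T_i$ and $C\in T_j$ with $j\neq i$, then $(\nabla_Ck)(A,B)=(\nabla_Ak)(C,B)=0$ by \eqref{equality} and (1). Moreover, $k_i$ is trace-free and divergence-free along $T_i$. This proves (2).

Let $\dot\nabla$ and $\dot\pi_j$ be the derivatives at $t=0$ of the Levi-Civita connection of $g_t$ and of $\phi_t^*\pi_j$. Since $d^\nabla k=0$, we have $g(\dot\nabla_AB,C)=\frac12(\nabla_Ak)(B,C)$, so $\dot\nabla_A$ commutes with $\pi_j$. As $\phi_t^*\pi_j$ is parallel for $g_t$, we get $\nabla_A\dot\pi_j=-[\dot\nabla_A,\pi_j]=0$. A parallel endomorphism commutes with the holonomy of $X$, and hence with $\pi_j$. Together with $\dot\pi_j=\pi_j\dot\pi_j+\dot\pi_j\pi_j$, this gives $\Lie_V\pi_j=\dot\pi_j=0$, which is (3).
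\end{proof}

We set $(k_V)_i=0$ when $X_i$ is not a plane factor. The next lemma uses a finite rank argument of Calabi \cite{Calabi}.

\begin{lemma}\label{rank}
Let $V_1,\dots,V_s$ be harmonic. The function $u_i=\sum_a|(k_{V_a})_i|^2$ is constant on the leaves of $\F^i$. If it is constant on the leaves of $\F$, then it vanishes.
\end{lemma}
\begin{proof}
The first claim follows from Proposition~\ref{bochner}(2). For the second, identify the universal covering of a leaf of $T_i$ with the Poincar\'e disk and write $(k_{V_a})_i=\operatorname{Re}(q_a\,dz^2)$. If $u_i$ is constant there, then
$$\sum_{a=1}^s|q_a(z)|^2=c\,(1-|z|^2)^{-4}.$$
The matrix of coefficients of the monomials $z^j\bar z^l$ has rank at most $s$ on the left. On the right it has infinite rank unless $c=0$.
\end{proof}

\begin{propo}\label{flat}
Fix $i$ and suppose that $(k_V)_i=0$ for every harmonic $V$. For harmonic $V,V'$ write $[V,V']=V''+\Omega$, with $V''$ harmonic and $\Omega$ tangent to $\F$. Then $\pi_i\Omega=0$.
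\end{propo}
\begin{proof}
Harmonic fields preserve $\pi_i$ and $g_i=g(\pi_i\cdot,\pi_i\cdot)$, and hence so does $\Omega$. The equation $\Lie_\Omega\pi_i=0$ says that $\nabla\Omega$ commutes with $\pi_i$. Therefore $\Lie_{\pi_i\Omega}\,g=\Lie_\Omega g_i=0$. So $\pi_i\Omega$ is harmonic and tangent to $\F$, and it vanishes by Lemma~\ref{gauge}.
\end{proof}

\section{Proof of Main Theorems \ref{main1} and \ref{main2}}\label{sec-main}

\begin{proof}[Proof of Main Theorem \ref{main1}]
Let $\widehat M$ be the bundle of transverse orthonormal frames, with the lifted foliation and leafwise metric. Let $V_1,\dots,V_s$ be the harmonic representatives of its canonical parallelism. Pull these data back to the frame bundle of $M_0$. There the functions $u_i$ of Lemma~\ref{rank} are $O(q)$-invariant, so they descend to $M_0$. By irreducibility and Lemma~\ref{rank}, they vanish. Hence every harmonic field on $\widehat M$ preserves $g$, and $\mathcal H$ is integrable by Proposition~\ref{flat}.

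The bundle $\mathcal H$ is $O(q)$-invariant. It contains the fundamental fields of the $O(q)$-action, since these are foliate and preserve $g$. So it descends to an integrable complement of $T\F$ in $TM$, along which the plaques are transported isometrically. Give this complement the transverse metric and declare it orthogonal to $T\F$. In coordinates adapted to both foliations, the resulting metric is a product. De Rham's theorem gives (1).

If $\F$ is an $H$-foliation, the same argument applies directly on $M$, to the harmonic fields $V_\xi$ corresponding to $\xi\in\mathfrak h$. They preserve $g$, and $[V_\xi,V_\eta]=V_{[\xi,\eta]}$ by Proposition~\ref{flat}. They are complete, so they integrate to a right action of $H$ on $\widetilde M$. This action commutes with $\pi_1(M)$, is isometric on the fibers of $D$, and satisfies $D(xh)=D(x)h$. Identify $D^{-1}(e)$ with $X$. Then $(h,x)\mapsto xh$ is a diffeomorphism $H\times X\to\widetilde M$. In these coordinates $\gamma\in\pi_1(M)$ acts by the pair $(\hol(\gamma),\rho(\gamma))$, where $\rho(\gamma)$ is the isometry $x\mapsto(\gamma x)\hol(\gamma)^{-1}$ of $X$. The action is free, proper and cocompact, and (2) follows.
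\end{proof}

\begin{proof}[Proof of Main Theorem \ref{main2}]
Put $\Gamma=\pi_1(M)$, and let $Y_i$ be the leaf space of the lift of $\F^i$ to $\widetilde M$. By Proposition~\ref{bochner}(3), the flows of the $V_\xi$ give local trivializations of $D$ that respect the product decomposition of its fibers. Hence $Y_i$ is a smooth bundle over $H$ with fibers isometric to $X_i$, and
\begin{equation}\label{fiberprod}
\widetilde M=Y_1\times_H\dots\times_HY_n.
\end{equation}
The group $\Gamma$ acts on $Y_i$, and the $V_\xi$ project to complete $\Gamma$-invariant fields on $Y_i$.

We call $Y_i$ standard if it is isomorphic over $H$ to $H\times X_i$, with $\Gamma$ acting by isometries on the second factor. Suppose that $X_i$ is not a plane, or that $\F$ is irreducible at $X_i$. By Lemma~\ref{rank} and Proposition~\ref{flat}, the $V_\xi$ then define a fiberwise isometric action of $H$ on $Y_i$. As in the previous proof, $Y_i$ is standard through a fiberwise isometry.

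Now let $X_i$ be a plane at which $\F$ is not irreducible. Declare the fields $V_\xi$, for $\xi$ in a basis of $\mathfrak h$, to be orthonormal and orthogonal to the fibers. This defines a $\Gamma$-invariant Riemannian metric on $Y_i$. Let $A$ be the closure of the image of $\Gamma$ in $\Iso(Y_i)$. It is a Lie group acting properly. Its elements commute with the $V_\xi$ and cover left translations, which gives a homomorphism $p:A\to H$. The Lie algebra $\mathfrak a_e$ of $\ker p$ consists of vertical Killing fields commuting with the $V_\xi$. So restriction to any fiber embeds $\mathfrak a_e$ in $\mathfrak{sl}(2,\R)$. We claim that $\mathfrak a_e=0$.

If $\dim\mathfrak a_e=3$, then $A$ is transitive on each fiber. Every $\Gamma$-invariant smooth function on $Y_i$ is then constant on the fibers. This says that $\F$ is irreducible at $X_i$, contrary to our assumption.

If $\dim\mathfrak a_e$ is $1$ or $2$, then $\mathfrak a_e$ or its derived algebra is a $\Gamma$-invariant line $\R W$. Consider the positive function $u=|W|^2+\frac12|\nabla W|^2$ on $Y_i$, with derivatives taken along the fibers. Each element of $\Gamma$ multiplies $u$ by a constant. So $\nabla\log u$ defines a smooth section of $T_i$ over $M$. On a fiber, the Killing field $W$ is the rotated gradient of a function $f$ with $\nabla df=fg$; in the hyperboloid model, $f$ is linear. Put $a=|\nabla f|^2$ and $b=f^2$. Then $u=a+b$, $\nabla u=4f\nabla f$ and $\operatorname{div}\nabla u=4a+8b$. Hence
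$$u^2\operatorname{div}\nabla\log u=4a^2-4ab+8b^2>0.$$
This contradicts \eqref{stokes}, and the claim is proved.

Thus $p$ restricts to a covering of the identity component $A^0$ onto a connected Lie subgroup $N_i$ of $H$. The dense group $\hol(\Gamma)$ normalizes $N_i$, so $N_i$ is normal. A connected normal Lie subgroup of a simply connected Lie group is closed and simply connected. Hence $A^0\cong N_i$ acts freely and properly on $Y_i$. The quotient $Y_i'=A^0\backslash Y_i$ is a bundle over $H/N_i$ whose fibers are hyperbolic planes. The discrete group $A/A^0$ acts properly and cocompactly on $Y_i'$, covering a dense group of left translations. Its quotient is the orbifold $O_i$. The $A$-orbits in $Y_i$ are the closures of the $\Gamma$-orbits, so the fibers of $M\to O_i$ are the leaf closures of $\F^i$. This proves (1).

The bundle $Y_i$ is the pullback of $Y_i'$ under $H\to H/N_i$. So $Y_i$ is standard whenever the foliation of $O_i$ is, and (2) follows from \eqref{fiberprod}.

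In the situation of (3), each $N_i$ is trivial or equal to $H$. If $N_i$ were trivial, then $A$ would be discrete and the leaves of $\F^i$ would be compact. This is impossible, since they are copies of the nontrivial product $\prod_{j\neq i}X_j$. So $N_i=H$ and $Y_i'=\Hyp^2$. Hence every $Y_i$ is standard through a fiberwise isometry, and \eqref{fiberprod} gives (3).
\end{proof}

\section{A quasi-action and the proof of Main Theorem \ref{main3}}\label{sec-qi}
In this section $\widehat M$ denotes the covering of $M$ associated to $\ker(\hol)$ if the leaves are assumed quasi-isometric to $X$, and the universal covering otherwise. Let $\Gamma$ be its deck group. The development $D:\widehat M\to H$ has connected fibers quasi-isometric to $X$. Fix a left invariant metric on $H$ and a point $o\in X$, and put $|\gamma|=d(e,\hol(\gamma))$. The following lemma is a version of the construction in \cite[Section 3]{MN}.

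\begin{lemma}\label{quasi}
There are maps $f_\gamma:X\to X$ for $\gamma\in\Gamma$, a function $\kappa$, and $r_0>0$ such that:
\begin{enumerate}
\item if $|\gamma|,|\gamma'|\leq r$, then $f_\gamma$ is a $(\kappa(r),\kappa(r))$-quasi-isometry and $f_\gamma f_{\gamma'}$ is within $\kappa(r)$ of $f_{\gamma\gamma'}$;
\item for each $r$, only finitely many $\gamma$ satisfy $|\gamma|\leq r$ and $d(f_\gamma(o),o)\leq r$;
\item $\hol(\Gamma)$ is $r_0$-dense in $H$, and $\{f_\gamma(o):|\gamma|\leq r_0\}$ is $r_0$-dense in $X$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose a metric on $M$ for which $D$ is a Riemannian submersion. Horizontal transport along a path of length $r$ is an $e^{Cr}$-bi-Lipschitz map between fibers, where $C$ bounds the second fundamental form of the leaves. Define $f_\gamma$ on $D^{-1}(e)$ as $\gamma$ followed by transport along a shortest path from $\hol(\gamma)$ to $e$. Then $f_\gamma(x)$ is within $|\gamma|$ of $\gamma x$ in $\widehat M$. By cocompactness and the local triviality of $D$, the distance in a fiber between two of its points is bounded in terms of their distance in $\widehat M$. This gives (1). Proper discontinuity gives (2), and cocompactness gives (3). Finally, transfer the $f_\gamma$ to $X$ by a quasi-isometry.
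\end{proof}

We use the following theorems of Kleiner and Leeb \cite[Theorems 1.1.2 and 1.1.3]{KL} and Pansu \cite{Pansu}. A quasi-isometry of $X$ is within bounded distance of a product of quasi-isometries of the factors, up to a permutation of these. If $X_i$ is not a real or complex hyperbolic space, each of its quasi-isometries is within bounded distance of a unique isometry. All bounds depend only on $X$ and the quasi-isometry constants.

After passing to a finite covering of $M$, we may assume that the permutations are trivial. We write $f^i_\gamma$ for the components of $f_\gamma$. Fix a factor $X_i$ of rank one and write $o=(o_i,o')$. The $f^i_\gamma$ define an action $\sigma:\Gamma\to\Homeo(\partial X_i)$. Recall that the boundary maps of quasi-isometries are exactly the quasi-M\"obius homeomorphisms, with quantitative control \cite{Paulin}. Quasi-isometries with uniform constants that move $o_i$ a bounded distance have relatively compact boundary maps. Two quasi-isometries with the same boundary map lie at a distance bounded in terms of their constants.

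\begin{lemma}\label{nofix}
The group $\sigma(\Gamma)$ has no finite orbit.
\end{lemma}
\begin{proof}
Otherwise, after passing to a finite covering, it fixes a point $z$. Let $S_R$ be the set of $y\in X_i$ with $d(y,o_i)\leq R$ whose angle with $z$ at $o_i$ is at least $\pi/2$. Let $E_R$ be the set of $\gamma$ such that $|\gamma|\leq r_0$ and $f_\gamma(o)$ is within $r_0$ of $S_R\times\{o'\}$. By Lemma~\ref{quasi}(3), the cardinality of $E_R$ grows exponentially in $R$.

In what follows, bounds are independent of $R$. Let $\gamma\in E_R$, with $f_\gamma(o)$ close to $(y,o')$. The ray $[y,z)$ passes within bounded distance of $o_i$. The map $f_{\gamma^{-1}}$ is within bounded distance of a product, fixes $z$, and sends $(y,o')$ within bounded distance of $o$. By the Morse lemma, $f_{\gamma^{-1}}(o)$ lies within bounded distance of an initial segment of $[o_i,z)\times\{o'\}$ of length $O(R)$. By Lemma~\ref{quasi}(1) and (2), a ball of bounded radius contains $f_{\gamma'}(o)$ for a bounded number of $\gamma'$ with $|\gamma'|\leq r_0$. So $E_R$ has $O(R)$ elements, a contradiction.
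\end{proof}

Suppose now that $X_i$ is real or complex hyperbolic and $\dim X_i\geq3$. Write $\partial X_i=U\cup\{\infty\}$, where $U$ is a Euclidean space or a Heisenberg group, with horizontal rank $d\geq 2$ and homogeneous dimension $Q$. Let $c_0$ be the standard conformal class on the horizontal space, and $\mathcal S$ its orbit under the graded automorphisms of $U$. Then $\mathcal S$ is a nonpositively curved symmetric space, whose points we represent by inner products of determinant one. A \emph{structure} is a bounded measurable map $c:U\to\mathcal S$, and the constant structures are the left invariant ones. Put
$$\mathcal E_c(u)=\int_U|\nabla u|_c^Q,$$
where $\nabla u$ denotes the horizontal differential.

We need the following facts about a quasi-M\"obius homeomorphism $F$ of $\partial X_i$; see \cite{Pansu,KR,CC} and their use in \cite{Tukia,Chow}.
\begin{itemize}
\item $F$ preserves null sets and has almost everywhere a differential, which is a graded automorphism and obeys the chain rule. So $F$ acts on structures by a pointwise isometric operation $F_*$.
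\item The distance $\|F_*c_0-c_0\|$, meaning the essential supremum of the distance in $\mathcal S$, is bounded in terms of the distortion of $F$. It vanishes exactly when $F$ is \emph{M\"obius}, that is, induced by an isometry of $X_i$.
\item If $u\in C_c^\infty(U)$, then $u\circ F$ has weak horizontal derivatives in $L^Q$, and $\mathcal E_c(u\circ F)=\mathcal E_{F_*c}(u)$.
\end{itemize}

\begin{lemma}\label{limit}
Let $F_j$ be uniformly quasi-M\"obius and converge uniformly to a homeomorphism $F$. If $c,c'$ are structures and $(F_j)_*c\to c'$ locally in measure, then $F_*c=c'$.
\end{lemma}
\begin{proof}
For $u\in C_c^\infty(U)$, weak lower semicontinuity and dominated convergence give
$$\mathcal E_{F_*c}(u)=\mathcal E_c(u\circ F)\leq\liminf\mathcal E_c(u\circ F_j)=\lim\mathcal E_{(F_j)_*c}(u)=\mathcal E_{c'}(u).$$
Take $u=t^{-1}\varphi\sin(t\ell)$, where $\varphi\in C_c^\infty(U)$ and $\ell:U\to\R$ is a homomorphism, and let $t\to\infty$. We get $\int|\varphi|^Q|\nabla\ell|^Q_{F_*c}\leq\int|\varphi|^Q|\nabla\ell|^Q_{c'}$. Hence $|\nabla\ell|_{F_*c}\leq|\nabla\ell|_{c'}$ almost everywhere, for every $\ell$. Both forms have determinant one, so they are equal.
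\end{proof}

\begin{propo}\label{tukia}
If $X_i$ is real or complex hyperbolic and $\dim X_i\geq3$, then a quasi-M\"obius homeomorphism conjugates $\sigma(\Gamma)$ into the M\"obius group.
\end{propo}
\begin{proof}
We first construct an equivariant family of structures. Put $c^\gamma=\sigma(\gamma)_*c_0$. By Lemma~\ref{quasi}(3), $\gamma$ is a product of at most $|\gamma|+2$ elements $\gamma'$ with $|\gamma'|\leq2r_0+1$. Hence $\|c^\gamma-c_0\|\leq C(1+|\gamma|)$. For $h\in H$ and $z$ outside a fixed null set, consider the function on $\mathcal S$ given by
$$\Psi_{h,z}(s)=\sup_{\gamma\in\Gamma}\Big(d\big(s,c^\gamma(z)\big)^2-d\big(h,\hol(\gamma)\big)^3\Big).$$
When $h$ and $s$ range over bounded sets, only those $\gamma$ with $|\gamma|$ bounded contribute to the supremum. On such sets $\Psi$ is therefore bounded and Lipschitz in $h$, uniformly in $z$. By nonpositive curvature, $\Psi_{h,z}$ has a unique minimum point $c_h(z)$, and
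$$\Psi_{h,z}(s)\geq\Psi_{h,z}(c_h(z))+d(s,c_h(z))^2.$$
The term $\gamma=e$ shows that $c_h(z)$ stays bounded when $h$ does. It follows that each $c_h$ is a structure, and that $h\mapsto c_h(z)$ is locally H\"older continuous, uniformly in $z$. By construction,
$$\sigma(\gamma)_*c_h=c_{\hol(\gamma)h}.$$

Next we make all the $c_h$ constant at once. Choose $z_0\in U$ that is a Lebesgue point of $c_h$ for $h$ in a countable dense set, and hence for all $h$. Let $\lambda_j$ be the dilation of ratio $j$ centered at $z_0$, viewed also as an isometry of $X_i$. By Lemma~\ref{quasi}(3), there are $\gamma_j$ with $|\gamma_j|\leq r_0$ such that $f^i_{\gamma_j}(o_i)$ stays at bounded distance from $\lambda_j^{-1}(o_i)$. Along a subsequence, $F_j=\lambda_j\sigma(\gamma_j)$ converges to a quasi-M\"obius homeomorphism $F$, and $\hol(\gamma_j)$ converges to some $h_\infty$. Then
$$(F_j)_*c_h=(\lambda_j)_*c_{\hol(\gamma_j)h}\longrightarrow c_{h_\infty h}(z_0)$$
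locally in measure. By Lemma~\ref{limit}, $b_h=F_*c_h$ is constant for every $h\in H$. Composing $F$ with a graded automorphism, we may assume that $b_e=c_0$. The action $\sigma'=F\sigma F^{-1}$ satisfies $\sigma'(\gamma)_*b_h=b_{\hol(\gamma)h}$.

It remains to prove that $b_h=c_0$ for all $h$. By Lemma~\ref{nofix}, some $\sigma'(\gamma)$ moves $\infty$. Choose a graded automorphism $\alpha$ with $\alpha_*b_{\hol(\gamma)}=c_0$. Then $m=\alpha\sigma'(\gamma)$ preserves $c_0$, so it is a M\"obius map that moves $\infty$. For every $h$, both $b_h$ and $m_*b_h$ are constant. Thus $b_h$ is invariant under the translation group $U$ and under $m^{-1}Um$. These are the unipotent radicals of two distinct parabolic subgroups, and so they generate $\Iso(X_i)^0$. The latter contains the rotation group $\SO(d)$ or $\operatorname{U}(d/2)$, whose only fixed point in $\mathcal S$ is $c_0$. Hence $b_h=c_0$, and $\sigma'(\Gamma)$ consists of M\"obius maps.
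\end{proof}

For plane factors we use the theorem of Hinkkanen and Markovic \cite{Hinkkanen,Markovic}: a uniformly quasi-M\"obius subgroup of $\Homeo^+(S^1)$ is conjugate into $\PSL(2,\R)$ by a quasi-M\"obius map. Passing to a finite covering, we assume that $\Gamma$ preserves the orientation of the boundary of each plane factor.

\begin{propo}\label{circle}
Under hypothesis (2) of Main Theorem~\ref{main3}, the conclusion of Proposition~\ref{tukia} also holds when $X_i$ is a plane.
\end{propo}
\begin{proof}
Here $\hol$ is injective on $\Gamma$. Let $A$ be the closure of $(\hol,\sigma)(\Gamma)$ in $H\times\Homeo^+(S^1)$, and let $\Theta$ be the space of distinct triples in $S^1$. By Lemma~\ref{quasi}(1) and (3), $A$ is locally compact and acts properly and cocompactly on $H\times\Theta$. Since $X$ has another factor, Lemma~\ref{quasi}(3) gives infinitely many $\gamma$ with $|\gamma|\leq r_0$ and $f^i_\gamma(o_i)$ bounded. So $A$ is not discrete.

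Let $A_e$ be the kernel of $A\to H$. Its elements are limits of maps $\sigma(\gamma)$ with $|\gamma|\leq1$, so they are uniformly quasi-M\"obius. After a quasi-M\"obius conjugation, $A_e$ is a closed subgroup of $\PSL(2,\R)$ normalized by $\sigma(\Gamma)$.

Suppose that $A_e$ is not discrete. Its identity component has at most two fixed points, and hence none by Lemma~\ref{nofix}. So it is $\PSL(2,\R)$ or a conjugate of $\SO(2)$. Each of these is its own normalizer in $\Homeo^+(S^1)$, and so $\sigma(\Gamma)\subset\PSL(2,\R)$.

Suppose that $A_e$ is discrete. Then $A\to H$ is locally injective, so $A$ is a Lie group of positive dimension. The image of $A^0$ is nontrivial and normalized by the dense group $\hol(\Gamma)$, so it equals $H$. Therefore $A=A^0A_e$, and $A_e$ acts cocompactly on $\Theta$. Thus $A_e$ is a cocompact Fuchsian group. The connected group $A^0$ centralizes it, and so fixes the attracting points of its hyperbolic elements, which are dense. Hence $A^0$ acts trivially on $S^1$, and $\sigma(\Gamma)\subset A_e$.
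\end{proof}

\begin{proof}[Proof of Main Theorem \ref{main3}]
Extend the conjugating maps of Propositions \ref{tukia} and \ref{circle} to quasi-isometries of the corresponding factors, and conjugate the $f_\gamma$ by their product. Using the theorems of Kleiner--Leeb and Pansu for the remaining factors, we obtain a homomorphism $\rho:\Gamma\to\Iso(X)$ such that the distance from $f_\gamma$ to $\rho(\gamma)$ is bounded in terms of $|\gamma|$.

By Lemma~\ref{quasi}(2), the image $\Lambda$ of $(\hol,\rho)$ is discrete in $H\times\Iso(X)$. It is also cocompact. Indeed, given $(h,x)$, Lemma~\ref{quasi}(3) provides first $\gamma$ with $\hol(\gamma)$ near $h$, and then $\gamma'$ with $|\gamma'|\leq r_0$ and $\rho(\gamma')o$ near $\rho(\gamma)^{-1}x$. So $\gamma\gamma'$ sends $(e,o)$ within a uniformly bounded distance of $(h,x)$. By Selberg's lemma, after one more finite covering $\rho(\Gamma)$ is torsion free. Then $\Lambda$ acts freely on $H\times X$.

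Since $X$ is contractible, there is a smooth $\rho$-equivariant map $\Phi:\widehat M\to X$. The pair $(D,\Phi)$ descends to a map $M\to\Lambda\backslash(H\times X)$. As $D$ is a submersion with connected fibers, this map has the required properties.
\end{proof}

\section{Arithmeticity and a nonhomogeneous example}\label{sec-ex}

\begin{proof}[Proof of Corollary \ref{arith}]
In each case, a finite index subgroup of the holonomy group is the projection of a cocompact lattice in $H\times\Iso(X)^0$. The image of this lattice in $\Ad(H)\times\Iso(X)^0$ is again a lattice, and it is commensurable with a product of irreducible lattices \cite[Chapter V]{Raghunathan}. The projection to $\Ad(H)$ is dense. So each irreducible lattice that involves a factor of $\Ad(H)$ also involves a factor of $\Iso(X)^0$. It therefore lies in a group of real rank at least $2$, and it is arithmetic by Margulis' theorem \cite{Margulis}. The product of these lattices is the required arithmetic lattice.
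\end{proof}

\begin{proof}[Proof of Theorem \ref{example}]
Let $\Sigma$ be a closed arithmetic hyperbolic $3$-manifold whose invariant trace field has a real place, such as the Weeks manifold. Its quaternion algebra is ramified at that place \cite{MR}. So, after passing to a finite covering, there is an injective homomorphism $\tau$ from $\Gamma=\pi_1(\Sigma)$ to $\SO(3)$. By Agol's theorems \cite{Agol}, we may also assume that $\Sigma$ fibers over the circle and that $b_1(\Sigma)\geq2$.

Choose a metric on $\Sigma$ for which the fibers are hyperbolic. Perturb the closed form defining the fibration to a nonsingular closed form $\omega$ with dense group of periods. If the perturbation is small, the induced metric $g$ on the leaves of $\ker\omega$ has curvature $K<0$. Let $f:\widetilde\Sigma\to\R$ be a primitive of $\omega$. Its fibers are the universal coverings of these leaves.

The metric $e^{2u}g$ is hyperbolic if $\operatorname{div}\nabla u=K+e^{2u}$. On each fiber of $f$ this equation has constant sub- and supersolutions, and hence a bounded solution. That solution is unique, since it gives the Poincar\'e metric; compare \cite{Candel}. We check that the resulting function $u$ on $\Sigma$ is smooth. Let $\phi_t$ be the flow of a field $V$ with $\omega(V)=1$. On a fixed fiber of $f$, the metrics $\phi_t^*g$ depend smoothly on $t$ in every uniform H\"older norm. The linearized operator $\operatorname{div}\nabla-2e^{2u}$ is invertible between the corresponding spaces of bounded functions. By the implicit function theorem and uniqueness, $u\circ\phi_t$ depends smoothly on $t$ in all these norms. So $u$ is smooth.

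Put $M=\Gamma\backslash(\widetilde\Sigma\times\SO(3))$, where $\Gamma$ acts on the second factor through $\tau$. The fibers of $(x,s)\mapsto(f(x),s)$ define a Lie foliation modeled on $\R\times\SO(3)$, and hence on $\R\times\operatorname{SU}(2)$. The homomorphism $\Gamma\to\R\times\SO(3)$ given by the periods and $\tau$ is injective. So every leaf is isometric to a fiber of $f$, that is, to $\Hyp^2$. The group $[\Gamma,\Gamma]$ is not virtually abelian, so its image is dense in $\{0\}\times\SO(3)$. The periods are dense in $\R$. Hence the leaves are dense.

Suppose that a finite covering $M'$ is homogeneous. Then $\widetilde M$ has a Riemannian metric with a transitive group of isometries that contains $\pi_1(M')$ and acts through left translations on the target of the development of the homogeneous structure. The form $df$ is basic. It therefore comes from a form on that target, which is invariant under the dense holonomy group and so is left invariant. Hence the Lie group $I$ of isometries of $\widetilde M$ preserving $df$ is transitive and contains $\pi_1(M')$.

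Translation of $f$ defines an epimorphism $I^0\to\R$, so the radical $R$ of $I^0$ is noncompact. It is closed and normal in $I$. The space $\widetilde M$ is quasi-isometric to $\Hyp^3$, and the solvable group $R$ acts on it with unbounded orbits. By Gromov's classification of actions on hyperbolic spaces (see \cite[Section 3]{CCMT}), the union of the finite $R$-orbits in $\partial\Hyp^3$ consists of one or two points. This set is invariant under $\pi_1(M')$. But $\pi_1(M')$ acts on $\partial\Hyp^3$ as a cocompact lattice, which has no finite orbit. This contradiction completes the proof.
\end{proof}

\end{document}
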